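\documentclass[prd,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}{\operatorname{Tr}}
\begin{document}

\title{Universal Page curve through the Hawking-Page and other first-order phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Page curve through a first-order phase transition from unitary dynamics, where earlier treatments imposed the transition and obtained a discontinuous curve. The black hole is a quantum system with the Bekenstein-Hawking density of states, scattering successive modes of a thermal bath. For every energy-conserving dynamics that obeys a weak scrambling condition, we determine the radiation entropy throughout the transition with an error that vanishes as $G_N\to0$. We prove that typical dynamics obey the condition. At fixed temperature the entropy decays exponentially, with lifetime $\exp[S_{BH}/2+o(c)]$ for a supercooled BTZ black hole. All the information leaves in the Hawking radiation beforehand, and the transition releases none. Under slow cooling the BTZ curve drops at the Hawking-Page temperature only if the cooling takes a time $\exp[\pi c/6-o(c)]$ or longer; we find where it drops otherwise. The results hold in any dimension and for small/large black hole transitions.
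\end{abstract}

\keywords{Hawking-Page transition, Page curve, entanglement entropy, metastability.}
\maketitle

\section{Introduction}

If black hole evaporation~\cite{Hawking} is unitary, the entropy of the radiation $R$ follows the Page curve~\cite{Page}, and information thrown into the black hole can be recovered from $R$~\cite{HaydenPreskill}. The island formula~\cite{Penington,AEMM,AMMZ} reproduces this behavior. For a black hole in equilibrium with a bath it gives linear growth followed by a plateau at the Bekenstein-Hawking entropy~\cite{AMM}.

An AdS black hole in a bath can also undergo a first-order transition to thermal AdS~\cite{HP}. Sun~\cite{Sun} asked how this affects the Page curve. He let a slowly cooling BTZ black hole turn into AdS$_3$ instantaneously at the Hawking-Page temperature $T_{HP}$. He concluded that the transition can precede the Page time, that it releases all remaining information at once, and that the entanglement temperature vanishes there. He also conjectured that first-order transitions have a universal effect on the Page curve. Discontinuous Page curves were later reported for Reissner-Nordstr\"om-AdS~\cite{Lin} and Kerr-AdS~\cite{Das} black holes.

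In these works the change of phase is an input, taken from equilibrium thermodynamics. Its kinetics has been studied separately, using off-shell free energies~\cite{Eune} and a postulated Fokker-Planck equation for the horizon radius~\cite{LiWang}. Those methods lead to Arrhenius rates, but they do not follow the quantum state and so give no fine-grained entropy. Unitary models with conservation laws do give Page curves~\cite{Piroli,Gyongyosi,deBoer}, but to our knowledge they have not been carried through a first-order transition.

In this paper we obtain the transition and the entropy from the same unitary evolution. For a large class of dynamics we prove that, after a short transient,
\begin{equation}\label{eq:main}
S(R)=P_tS_++(1-P_t)S_-+h(P_t)+o(1).
\end{equation}
Here $S_\pm$ are the thermal entropies of the two phases, $P_t$ is the probability of the high-energy phase, and $h(P)=-P\log P-(1-P)\log(1-P)$. We determine $P_t$ at fixed temperature and under slow cooling. This establishes the conjectured universality within the class. The universal behavior, however, differs from that of Ref.~\cite{Sun} on each of the three points above.

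Several tools come from the theory of metastability. These are the reduction of an open system to a few long-lived states~\cite{Macieszczak}, bottleneck bounds for channels~\cite{Rakovszky}, path estimates across a barrier~\cite{Holley}, and the use of small entropy production to constrain a state~\cite{Bergamaschi}. We do not assume a separation of time scales or a reversible master equation.

Section~II defines the model. Section~III computes the entanglement entropy and shows that typical dynamics satisfy our assumption. Section~IV treats the phase transition, Sec.~V the first law of entanglement, and Sec.~VI concludes. We set $\hbar=k_B=1$.

\section{A unitary model of a black hole in a bath}

\subsection*{The black hole}

Let $N\propto1/G_N$ be large, and measure energies from the ground state in units of the inverse AdS radius $1/l$. The gravitating system $B$ has Hamiltonian $H=\sum_{n=0}^Kn\Pi_n$, where $K=\lfloor Ne_{\max}\rfloor$ is a cutoff and the projector $\Pi_n$ has rank $d_n\ge1$. The only gravitational input is a continuous nondecreasing entropy function $s$, with
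\begin{equation}
\xi\equiv\log N+\max_n\bigl|\log d_n-Ns(n/N)\bigr|=o(N).
\end{equation}

A first-order transition means that $\phi_\beta(e)=\beta e-s(e)$ has two wells. For $\beta$ in a compact interval $I\subset(0,\infty)$, we assume that there are points $0\le e_-<e_*<e_+<e_{\max}$, continuous in $\beta$, such that $\phi_\beta$ strictly decreases on $[0,e_-]$ and $[e_*,e_+]$ and strictly increases on $[e_-,e_*]$ and $[e_+,e_{\max}]$. The barriers are
\begin{equation}
\Delta_\pm=\phi_\beta(e_*)-\phi_\beta(e_\pm),\qquad
\Delta=\min(\Delta_+,\Delta_-),\qquad \Delta_0=\min_I\Delta>0 .
\end{equation}
Since $d\Delta_\pm/d\beta=e_*-e_\pm$, cooling lowers $\Delta_+$ and raises $\Delta_-$. They are equal at the equilibrium transition point $\beta_c$.

Let $\gamma\propto e^{-\beta H}$ be the Gibbs state and $\mu(n)=\tr\Pi_n\gamma$. Let $\Pi_+$ project on $n>Ne_*$, and let $\Pi_-=1-\Pi_+$. The two phases have weights $\pi_\pm=\tr\Pi_\pm\gamma$ and states $\gamma_\pm=\Pi_\pm\gamma/\pi_\pm$. Their energies and entropies are $E_\pm=Ne_\pm+o(N)$ and $S_\pm=Ns(e_\pm)+o(N)$. We write $n_\pm$ for a level minimizing $\phi_\beta(n/N)$ in each phase. Any strip of levels within $o(N)$ of $Ne_*$ has
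\begin{equation}\label{eq:strip}
\mu(\text{strip})\le\pi_\pm\,e^{-N\Delta_\pm+o(N)} .
\end{equation}
All estimates hold for large $N$, uniformly on $I$, and $C$ denotes constants independent of $N$.

For the BTZ black hole take $N=c=3l/2G_N$ and $n=l(M+1/8G_N)$. As in Ref.~\cite{Sun}, we use the Bekenstein-Hawking entropy for $M>0$ and no entropy of order $c$ for $M<0$. Thus $s=0$ for $e\le1/12$, and $s=2\pi\sqrt{(e-1/12)/3}$ above. With $T_{HP}=1/2\pi l$ and $y=T/T_{HP}=2\pi/\beta$, one finds $e_-=0$, $e_*=1/12$, $e_+=(1+y^2)/12$, and
\begin{equation}\label{eq:btz}
N\Delta_+=\frac{\pi cy}{6}=\frac{S_{BH}}2,\qquad N\Delta_-=\frac{\pi c}{6y}.
\end{equation}

\subsection*{The bath and the dynamics}

We divide the incoming radiation into time bins, as in a collision model~\cite{Scarani}, and count time in bins. A bin has $q$ states $|i\rangle$ with integer energies $0\le\omega_i\le w$, where $w=o(N)$ and both $0$ and $1$ occur. At step $t$ a fresh bin arrives in its thermal state $\theta$ at inverse temperature $\beta_t\in I$. It interacts with $B$ through a unitary $U$ that conserves the total energy, and then leaves. The state of $B$ evolves by
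\begin{equation}
\Phi(\rho)=\tr_{\rm bin}U(\rho\otimes\theta)U^\dagger .
\end{equation}
We call an eigenspace of the total energy a shell. Since $\gamma\otimes\theta$ is constant on each shell, $\Phi(\gamma)=\gamma$.

Each bin is purified by a partner, as in the thermofield double, and $R$ consists of all bins and partners. The black hole starts in a pure state of definite energy. Its state $\rho_t$ then commutes with $H$, and $S(R)=S(\rho_t)$. To follow information we also allow the initial level to contain a diary entangled with a reference $Q$, with $\dim Q\le\dim B$. In that case $\rho_t$ is the state of $QB$. We put $P_t=\tr\Pi_+\rho_t$. Our entropies refer to one side of the two-sided geometry of Ref.~\cite{Sun}.

Some assumption on $U$ is needed, since $U=1$ conserves energy. Let $\|\cdot\|_2$ be the Hilbert-Schmidt norm, and let $\mathcal M$ be the orthogonal projection onto functions of the total energy. For an operator $A$ on $B$ define
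\begin{equation}
V(A)=\bigl\|(1-\mathcal M)(A\otimes\theta^{1/2})\bigr\|_2^2 .
\end{equation}
We say that $U$ \emph{scrambles with strength} $g$ if
\begin{equation}\label{eq:scr}
\bigl\|U(A\otimes\theta^{1/2})U^\dagger-A'\otimes\theta^{1/2}\bigr\|_2^2\ge g\,V(A)
\end{equation}
for all $\beta\in I$ and all $A,A'$ commuting with $H$. In words, one step spreads into the bath at least a fraction $g$ of the part of an operator that energy conservation does not protect.

The fraction may be very small. We require only an integer $\Lambda$ with
\begin{equation}\label{eq:Lambda}
e^\xi,\ q,\ 1/g\ \le\ \Lambda=e^{o(N)},
\end{equation}
and we then call $U$ \emph{scrambling}. We set $t_0=\Lambda^{18}$. This time is subexponential in $N$, and it is polynomial whenever $\Lambda$ is. We have not optimized the powers of $\Lambda$.

\section{Entanglement entropy of the radiation}

\subsection*{Lifetime of the phases}

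Two estimates need only energy conservation. First, $\gamma_\pm\otimes\theta$ is constant on every shell that does not straddle $Ne_*$. The straddling shells involve only levels within $w$ of $Ne_*$, so Eq.~\eqref{eq:strip} gives
\begin{equation}\label{eq:stat}
\bigl\|U(\gamma_\pm\otimes\theta)U^\dagger-\gamma_\pm\otimes\theta\bigr\|_1\le e^{-N\Delta_\pm+o(N)} .
\end{equation}
The second allows the temperature to drift.

\begin{lemma}\label{lem:survive}
Suppose that the state of $B$ satisfies $\rho_{t'}\le L\gamma_+$, and that $\beta$ has total variation at most $1/N$ between $t'$ and $t$. Then
\begin{equation}
1-P_t\le Le^{o(N)}\min\bigl\{(t-t'+1)e^{-N\Delta_+},\ e^{-N(\Delta_+-\Delta_-)}\bigr\},
\end{equation}
where $\gamma_+$ and $\Delta_\pm$ are evaluated at $\beta_{t'}$.
\end{lemma}

\begin{proof}
Each step preserves operator inequalities and fixes $e^{-\beta H}$ at its own temperature. A change $\delta\beta$ changes this operator by a factor of at most $e^{K|\delta\beta|}$. Hence $\rho\le CL\gamma/\pi_+$ throughout. This gives the second bound, since $\pi_-/\pi_+=e^{-N(\Delta_+-\Delta_-)+o(N)}$. The probability crossing $Ne_*$ in one step is at most that of the strip $|n-Ne_*|\le w$, so Eq.~\eqref{eq:strip} gives the first bound. The motion of $e_*$ with $\beta$ adds one more strip of width $o(N)$ to each.
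\end{proof}

By a \emph{random microstate} we mean a Haar-random state in the level $n_+$, or a Haar-random embedding of the diary in that level. Its mean state on $B$ is
\begin{equation}\label{eq:micro}
\Pi_{n_+}/d_{n_+}\le L\gamma_+,\qquad L=(K+1)e^{2\xi}.
\end{equation}
By Lemma~\ref{lem:survive} and Markov's inequality, $1-P_t$ is exponentially small for all $t\le t_0$, except for an exponentially small fraction of microstates. The others will be called \emph{typical}.

\subsection*{The state at late times}

For a step $\rho\to\rho'$ define the entropy production as the relative entropy
\begin{equation}\label{eq:J}
J=S\bigl(U(\rho\otimes\theta)U^\dagger\,\big\|\,\rho'\otimes\theta\bigr)=\Psi(\rho)-\Psi(\rho'),\qquad \Psi(\rho)=\beta\tr\rho H-S(\rho).
\end{equation}
The second form follows from unitarity and energy conservation. Note that $|\Psi|\le CN$. Also define the channel
\begin{equation}
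\mathcal P(\rho)=\sum_\pm\tr_B(\Pi_\pm\rho)\otimes\gamma_\pm ,
\end{equation}
which erases everything in $B$ except the phase.

\begin{lemma}\label{lem:key}
If $U$ is scrambling, every state $\rho$ of $QB$ commuting with $H$ satisfies
\begin{align}
\|\rho-\mathcal P(\rho)\|_1^2&\le\Lambda^{10}J,\label{eq:local}\\
\|\rho-\rho_Q\otimes\gamma\|_1^2&\le e^{N\Delta+o(N)}J.\label{eq:global}
\end{align}
\end{lemma}

\begin{proof}
Put $A=\rho^{1/2}$. Condition~\eqref{eq:scr} extends to operators on $QB$ by expanding in an orthonormal operator basis of $Q$. Any two states obey $S(\rho_1\|\rho_2)\ge\|\rho_1^{1/2}-\rho_2^{1/2}\|_2^2$~\cite{CarlenLieb}. Taking $A'=\rho'^{1/2}$ therefore gives $J\ge gV(A)$.

Write $A=A^\perp+\sum_nF_n\otimes\Pi_n\gamma^{1/2}$, where $F_n$ acts on $Q$ and $\tr_B\Pi_nA^\perp=0$ for every $n$. In shell $m$ the bin state $i$ has weight $\nu_{mi}=\mu(m-\omega_i)\theta_i$. Let $\nu_m=\sum_i\nu_{mi}$. Then $V$ is a sum of variances over the shells,
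\begin{equation}
V(A)=\|A^\perp\|_2^2+\sum_{m,i,j}\frac{\nu_{mi}\nu_{mj}}{2\nu_m}\|F_{m-\omega_i}-F_{m-\omega_j}\|_2^2 .
\end{equation}
Keep one pair with $\omega_i=0$ and $\omega_j=1$. Within a shell $\nu_{mi}\propto d_{m-\omega_i}$, and $s$ is nondecreasing, so $\nu_{mi}/\nu_m\ge1/(q\Lambda^2)$. Also $\nu_{mj}\ge e^{-\beta}\mu(m-1)/q$. Thus
\begin{equation}\label{eq:dir}
V(A)\ge\|A^\perp\|_2^2+e^{-\beta}\Lambda^{-4}\mathcal E,\qquad
\mathcal E=\sum_{n=1}^K\mu(n-1)\|F_n-F_{n-1}\|_2^2 .
\end{equation}

If $n$ lies in the phase $\pm$, every level between $n$ and $n_\pm$ has weight at least $\Lambda^{-2}\mu(n)$. The Cauchy-Schwarz inequality along this path gives $\mu(n)\|F_n-F_{n_\pm}\|_2^2\le K\Lambda^2\mathcal E$. Let $A_0=\sum_\pm F_{n_\pm}\otimes\Pi_\pm\gamma^{1/2}$. Summing over $n$ and using $K\le C\Lambda$, we get
\begin{equation}
\delta^2\equiv\|A-A_0\|_2^2\le C\Lambda^8V(A)\le C\Lambda^9J .
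\end{equation}
Now $\|\rho-A_0^2\|_1\le\delta(2+\delta)$, while $\mathcal P$ fixes $A_0^2$ and contracts the trace norm. Hence $\|\rho-\mathcal P\rho\|_1\le6\delta$, the case $\delta>1$ being trivial. This proves Eq.~\eqref{eq:local}.

Every level between $n_-$ and $n_+$ has weight at least $\pi_\pm e^{-N\Delta_\pm-o(N)}$. The same path estimate gives
$\pi_\pm\|F_{n_+}-F_{n_-}\|_2^2\le e^{N\Delta_\pm+o(N)}J$.
In the well with the lower barrier, replace the coefficient in $A_0$ by that of the other well. This yields an operator $F\otimes\gamma^{1/2}$ at squared distance at most $e^{N\Delta+o(N)}J$ from $A$. Repeating the last step with the channel $\rho\mapsto\rho_Q\otimes\gamma$ proves Eq.~\eqref{eq:global}.
\end{proof}

\begin{theorem}\label{thm:state}
Let every step be scrambling; the unitaries may differ from step to step. Let $t_r$ be an integer with $t_0\le t_r\le e^{N\Delta_0/2}$, and let $|\beta_{t+1}-\beta_t|\le t_r^{-3}$. For every initial state commuting with $H$ and every $t\ge t_r$,
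\begin{equation}\label{eq:state}
\|\rho_t-\mathcal P(\rho_t)\|_1\le\Lambda^6t_r^{-1/2},
\end{equation}
with $\mathcal P$ evaluated at $\beta_t$. In particular, for a pure initial state of $B$, Eq.~\eqref{eq:main} holds for all $t\ge t_0$ with error $O(\Lambda^{-2})$.
\end{theorem}

\begin{proof}
Sum Eq.~\eqref{eq:J} over the $t_r$ steps before $t$. The sum telescopes, up to at most $Kt_r^{-2}$ from the drift of $\beta$. Some step $t'$ in this window therefore has $J\le CN/t_r$. By Eq.~\eqref{eq:local}, $\rho_{t'}$ is within $C\Lambda^{11/2}t_r^{-1/2}$ of $\mathcal P(\rho_{t'})$.

Now evolve $\mathcal P(\rho_{t'})$ to time $t$. With the temperature frozen at $\beta_{t'}$, it moves by at most $t_re^{-N\Delta_0+o(N)}$, by Eq.~\eqref{eq:stat}. Restoring the true bin states costs at most $Cwt_r^{-2}$ per step. Replacing $\gamma_\pm(\beta_{t'})$ by $\gamma_\pm(\beta_t)$ costs at most $CKt_r^{-2}+e^{-N\Delta_0+o(N)}$. These errors add up to $O(t_r^{-1/2})$. So $\rho_t$ is within $C\Lambda^{11/2}t_r^{-1/2}$ of a fixed point of $\mathcal P$, which proves Eq.~\eqref{eq:state}.

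For $t_r=t_0$ the bound is $\Lambda^{-3}$. The states $\gamma_\pm$ are orthogonal, so $\mathcal P(\rho_t)$ has entropy $P_tS_++(1-P_t)S_-+h(P_t)$. States at trace distance $\epsilon$ in dimension $d$ differ in entropy by at most $\epsilon\log d+h(\epsilon)$~\cite{Audenaert}, and here $\log d\le CN$.
\end{proof}

The error in Eq.~\eqref{eq:state} does not grow with $t$. This is what lets us reach the exponentially long times at which the transition occurs.

\subsection*{Typical dynamics}

We now show that the scrambling condition is generic. Let a bin consist of $k=o(N)$ fermionic modes of unit frequency. Its level $a$ has projector $\Gamma_a$, degeneracy $\kappa_a=\binom ka$, and weight per state
\begin{equation}\label{eq:theta}
\theta_a\le\min(1/\kappa_a,\,1/z),\qquad z=\min_{\beta\in I}(1+e^{-\beta})^k .
\end{equation}
Shell $m$ has dimension $D_m=\sum_a\kappa_ad_{m-a}$. We draw $U$ once, independently from the Haar measure on each shell, and use the same $U$ at every step.

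For traceless $A$ on level $m-a$, define
$\mathcal L_{mab}(A)=\tr_{\rm bin}[\Gamma_bU(A\otimes\Gamma_a)U^\dagger]$.
We bound its norm, as a map between Hilbert-Schmidt spaces, by the Gaussian comparison method of Refs.~\cite{HT,Pisier}. Related bounds for random channels appear in Refs.~\cite{Hastings,GJN}.

\begin{lemma}\label{lem:haar}
$\mathbb E\|\mathcal L_{mab}\|\le C\sqrt{\kappa_a\kappa_b}\,(1/\kappa_a+1/\kappa_b)$.
\end{lemma}

\begin{proof}
Write $D=D_m$, $d=d_{m-a}$ and $d'=d_{m-b}$. We may assume $D\ge2$. For matrices $Y,Y'$ on the shell let $\mathcal L(Y,Y')$ be the map $A\mapsto\sum_\alpha Y_\alpha AY_\alpha'^\dagger$ on traceless $A$. Here $Y_\alpha$ runs over the $\kappa_a\kappa_b$ blocks of size $d'\times d$ leading from bin level $a$ to bin level $b$. Thus $\mathcal L_{mab}=\mathcal L(U,U)$.

Let $Y,Y'$ have independent complex Gaussian entries of variance $1/D$. Then $Y=U|Y|$, with $U$ Haar distributed and independent of $|Y|$. Unitary invariance gives $\mathbb E\,|Y|X|Y|=\chi X$ for traceless $X$, and taking the trace of this map gives
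$\chi=[\mathbb E(\tr|Y|)^2-1]/(D^2-1)$.
From $\mathbb E\tr|Y|^2=D$ and $\mathbb E\tr|Y|^4=2D$, H\"older's inequality gives $\mathbb E\tr|Y|\ge D/\sqrt2$. Hence $\chi\ge1/3$. Since $\mathbb E\mathcal L(Y',Y')=0$, two uses of Jensen's inequality give
\begin{equation}
\mathbb E\|\mathcal L(U,U)\|\le3\,\mathbb E\|\mathcal L(Y,Y)-\mathcal L(Y',Y')\|\le6\,\mathbb E\|\mathcal L(Y,Y')\|.
\end{equation}
The last step replaces $(Y,Y')$ by the identically distributed pair $(Y\pm Y')/\sqrt2$.

As a matrix, $\mathcal L(Y,Y')$ is a restriction of $Z=\sum_\alpha Y_\alpha\otimes\overline{Y'_\alpha}$. In the Wick expansion of $\mathbb E\tr(Z^\dagger Z)^p$, every term is nonnegative and leaves at most $p$ block labels free. Therefore
\begin{equation}
\mathbb E\tr(Z^\dagger Z)^p\le(\kappa_a\kappa_b)^p\bigl[\mathbb E\tr(Y_1^\dagger Y_1)^p\bigr]^2 .
\end{equation}
The standard Gaussian norm bound~\cite{Vershynin} is $(\mathbb E\|Y_1\|^{2p})^{1/p}\le C(d+d'+p)/D$. Taking $p=d+d'$ gives $\mathbb E\|Z\|\le C\sqrt{\kappa_a\kappa_b}(d+d')/D$. Finally, $\kappa_ad\le D$ and $\kappa_bd'\le D$.
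\end{proof}

\begin{proposition}\label{prop:generic}
If $k\ge C_0\log N$ with $C_0$ large enough, then $U$ scrambles with strength $3/4$, with probability tending to one.
\end{proposition}

\begin{proof}
Let $\mathcal W_1$ consist of the operators $A\otimes\theta^{1/2}$ with $A$ commuting with $H$ and traceless on each level. Let $\mathcal W_2$ consist of the operators that are traceless functions of the bin energy on each shell. These spaces are orthogonal, and $W=(1-\mathcal M)(A\otimes\theta^{1/2})$ lies in their sum for every $A$ commuting with $H$.

Suppose that $\mathcal U:X\mapsto UXU^\dagger$, compressed to this sum, has norm at most $1/2$. Since $\mathcal U$ commutes with $\mathcal M$, the left side of Eq.~\eqref{eq:scr} is then at least
\[
\|\mathcal UW-W'\|_2^2\ge\|W\|_2^2+\|W'\|_2^2-\|W\|_2\|W'\|_2\ge\tfrac34V(A).
\]
It remains to show that each block of the compression tends to zero in probability. We use only the bounds~\eqref{eq:theta} on $\theta_a$, so the estimates hold simultaneously for all $\beta\in I$.

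The block $\mathcal W_1\to\mathcal W_1$ has norm at most $\sum_{m,a,b}\sqrt{\theta_a\theta_b}\|\mathcal L_{mab}\|$. Using $\theta_a\theta_b\le1/[z\max(\kappa_a,\kappa_b)]$ and Lemma~\ref{lem:haar}, its mean is $O(Nk^2z^{-1/2})$.

For the other blocks we use Schur orthogonality: traceless $X,X'$ on shell $m$ obey
$\mathbb E|\langle X',\mathcal UX\rangle|^2=\|X\|_2^2\|X'\|_2^2/(D_m^2-1)$.
For a unit vector $X\in\mathcal W_2$ on shell $m$, the projection of $\mathcal UX$ on $\mathcal W_1$ thus has mean squared norm at most
\[
\frac1z\sum_a\frac{\kappa_a(d_{m-a}^2-1)}{D_m^2-1}\le\frac1z .
\]
The same holds for $\mathcal U^\dagger$. Since $\dim\mathcal W_2=O(Nk)$, both mixed blocks have mean squared norm $O(Nk/z)$.

If $r_m$ bin energies occur in shell $m$, the last block has mean squared norm at most $\sum_{r_m\ge2}(r_m-1)^2/(D_m^2-1)$. Shells with $r_m=k+1$ have $D_m\ge2^k$. Each smaller value of $r_m$ occurs twice, at the two ends of the spectrum. There $D_m\ge k$ for $r_m=2$, and $D_m\ge\binom k2$ for $r_m\ge3$. The sum is $O(Nk^24^{-k}+1/k)$.
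\end{proof}

For $\xi=O(\log N)$ and $k=\lceil C_0\log N\rceil$, both $\Lambda$ and $t_0$ are polynomial in $N$. With slightly larger bins we can also compute the curve before $t_0$. Let $\sigma=S(\theta)$, which is of order $k$.

\begin{proposition}\label{prop:rise}
Fix $\beta$ and let $k/\xi\to\infty$. With probability tending to one over $U$ and a random microstate, uniformly for $t\le t_0$,
\begin{equation}\label{eq:rise}
S(R)=\min\{2\sigma t,\,S_+\}+o(N).
\end{equation}
\end{proposition}

\begin{proof}
Fix a small $\eta>0$ and call $|n-Ne_+|\le\eta N$ the window. By Eq.~\eqref{eq:micro}, the mean state stays below $L\gamma/\pi_+$. Together with Lemma~\ref{lem:survive} and Markov's inequality, this makes the weight outside the window exponentially small for all $t\le t_0$.

Choose $\delta\to0$ with $\delta^2k/\xi\to\infty$. Call a bin energy $a$ regular if it lies within $\delta k$ of its thermal mean; then $\kappa_a=e^{\sigma+o(k)}$. Let $\tilde\Phi$ be the part of $\Phi$ in which the incoming and outgoing energies are regular and $B$ ends in the window. Put $\tilde\rho_t=\tilde\Phi^t(\rho_0)\le\rho_t$. The mean of $\tilde\rho_t$ over microstates is at most $L\gamma_+$. By Eq.~\eqref{eq:stat} and Hoeffding's inequality, the mean weight lost per step is at most $4Le^{-2\delta^2k}$ plus an exponentially small term. Hence $\tr\tilde\rho_N=1-o(1)$ with probability tending to one.

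Let $t\le N$. Each partner has entropy $\sigma$. Each outgoing bin is regular with probability $1-o(1)$, so it has entropy at most $\sigma+o(k)$. Subadditivity gives $S(R)\le t[2\sigma+o(k)]$, and the window gives $S(R)\le Ns(e_++\eta)+o(N)$.

For the lower bound, split $\tilde\rho_t$ into a part traceless on each level and a part $\bar\rho$ constant on each level. On the first part $\tilde\Phi$ has norm at most $\sum\theta_a\|\mathcal L_{mab}\|$, summed over $m$ and regular $a,b$. By Lemma~\ref{lem:haar} and $\log N=o(k)$, this is at most $e^{-\sigma+o(k)}$ with probability tending to one. The second part obeys $\|\tilde\Phi\bar\rho\|_2\le\sqrt q\|\bar\rho\|_2\le\sqrt{q/d_{\min}}$, where $d_{\min}$ is the smallest $d_n$ in the window. Iterating,
\begin{equation}
\|\tilde\rho_t\|_2\le e^{-t[\sigma-o(k)]}+2\sqrt{q/d_{\min}} .
\end{equation}
Concavity of the entropy and $S(\rho)\ge-\log\tr\rho^2$ now give $S(R)\ge\min\{2\sigma t,Ns(e_+-\eta)\}-o(N)$. Letting $\eta\to0$ proves the claim for $t\le N$, by which time the plateau has been reached.

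For $N<t\le t_0$ the window still bounds the entropy from above and fixes the mean energy to within $o(N)$. Since $\Psi$ cannot increase, the entropy cannot fall by more than $o(N)$.
\end{proof}

A conformal bath with central charge $c_m$ has entropy flux $\pi c_mT/6$. With this value for $\sigma$, two copies of Eq.~\eqref{eq:rise} have slope $2\pi c_mT/3$ and plateau $2S_{BH}$. These are the values without and with an island~\cite{AMM,Sun}, so the model agrees with the island formula before the transition.

\section{The Page curve through the phase transition}

\subsection*{Release of information}

We first ask whether the transition can take the place of the island.

\begin{corollary}\label{cor:info}
Under the assumptions of Theorem~\ref{thm:state}, let a diary be stored in a typical microstate. At time $t_0$ the black hole is still in the phase $+$, up to an exponentially small probability, and the diary can be recovered from $R$ with fidelity $1-O(\Lambda^{-3})$. The whole later evolution, including the phase transition, increases the mutual information $I(Q{:}R)$ by at most $O(\Lambda^{-2})$.
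\end{corollary}

\begin{proof}
Since $1-P_{t_0}$ is exponentially small, Eq.~\eqref{eq:state} gives $\|\rho_{t_0}-\rho_Q\otimes\gamma_+\|_1\le2\Lambda^{-3}$. The state of $QBR$ is pure, so Uhlmann's theorem provides the decoder on $R$, as in Ref.~\cite{HaydenPreskill}. By continuity of the entropy, $I(Q{:}B)=O(\Lambda^{-2})$ at $t_0$. Finally, $I(Q{:}R)=2S(Q)-I(Q{:}B)$ can never exceed $2S(Q)$.
\end{proof}

The Page time thus precedes the transition, even for a black hole that starts at or below $T_{HP}$. Information can stay inside for an exponentially long time only if $g$ is exponentially small. This happens, for example, if the black hole levels contain a tensor factor that does not couple to the bath.

\subsection*{Fixed temperature}

\begin{theorem}\label{thm:decay}
Let $\beta$ and a scrambling $U$ be fixed. There is a time $\tau$, independent of the initial state, such that for all $t\ge t_0$
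\begin{equation}\label{eq:P}
P_t=\pi_++(P_{t_0}-\pi_+)e^{-t/\tau}+O(\Lambda^{-3}),\qquad \log\tau=N\Delta+o(N).
\end{equation}
For $\beta>\beta_c$ and a typical microstate, the Page curve for $t\ge t_0$ is therefore
\begin{equation}\label{eq:decay}
S(R)=S_-+(S_+-S_-)e^{-t/\tau}+h(e^{-t/\tau})+O(\Lambda^{-2}).
\end{equation}
\end{theorem}

\begin{proof}
We may take $I=\{\beta\}$. Put $X=\gamma_+-\gamma_-$, $\lambda_t=\tr\Pi_+\Phi^t(X)$ and $\epsilon=e^{-N\Delta/5}$. For $t\ge t_r=\lfloor e^{N\Delta/2}\rfloor$, apply Theorem~\ref{thm:state} to the initial states $\gamma_\pm$. For $t<t_r$, use Eq.~\eqref{eq:stat}. In both cases $\|\Phi^t(X)-\lambda_tX\|_1\le\epsilon$. Hence
\begin{equation}\label{eq:semi}
|\lambda_{t+t'}-\lambda_t\lambda_{t'}|\le\epsilon\qquad\text{for all }t,t'\ge0 .
\end{equation}
We also have $\lambda_0=1$, $|\lambda_t|\le1$, and
\begin{equation}\label{eq:two}
|\lambda_{t+1}-\lambda_t|\le e^{-N\Delta+o(N)},\qquad \lambda_t^2\le e^{N\Delta+o(N)}/t .
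\end{equation}
The first bound follows from Eq.~\eqref{eq:stat}. For the second, start from $\gamma_+$ or $\gamma_-$. One of the first $t$ steps has $J\le CN/t$, so Eq.~\eqref{eq:global} bounds the distance to $\gamma$ at that step, and this distance never increases afterwards.

Let $t_1$ be the first time at which $\lambda_t\le1-\sqrt\epsilon$. By Eq.~\eqref{eq:two} it exists, and $\lambda_{t_1}=1-\sqrt\epsilon+O(\epsilon)$. Define $\tau$ by $e^{-t_1/\tau}=\lambda_{t_1}$. Iterating Eq.~\eqref{eq:semi} gives, for every $j$,
\[
|\lambda_{jt_1}-\lambda_{t_1}^j|\le\frac{\epsilon}{1-\lambda_{t_1}}\le\sqrt\epsilon .
\]
For $0\le t'<t_1$, both $\lambda_{t'}$ and $e^{-t'/\tau}$ are $1-O(\sqrt\epsilon)$. Writing $t=jt_1+t'$ and using Eq.~\eqref{eq:semi} once more, we get $\lambda_t=e^{-t/\tau}+O(\sqrt\epsilon)$ uniformly in $t$. At $t=\lceil\tau\rceil$ the two bounds in Eq.~\eqref{eq:two} then force $\log\tau=N\Delta+o(N)$.

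By Theorem~\ref{thm:state}, $\rho_{t_0}$ is within $\Lambda^{-3}$ of $\gamma+(P_{t_0}-\pi_+)X$. Since $t_0/\tau$ is exponentially small, Eq.~\eqref{eq:P} follows. For $\beta>\beta_c$ and a typical microstate, $\pi_+$ and $1-P_{t_0}$ are exponentially small, and Eq.~\eqref{eq:main} gives Eq.~\eqref{eq:decay}.
\end{proof}

The dynamics enters Eq.~\eqref{eq:decay} only through the subexponential prefactor of $\tau$. For the typical dynamics of Proposition~\ref{prop:rise} we now have the whole curve. A BTZ black hole at $T<T_{HP}$ has, for all $t\ge0$,
\begin{equation}\label{eq:full}
S(R)=\min\bigl\{2\sigma t,\ S_{BH}\,e^{-t/\tau}\bigr\}+o(c),\qquad \log\tau=\tfrac12S_{BH}+o(c).
\end{equation}
The transition is by far the slowest part of this curve.

\subsection*{Cooling through the transition}

In Ref.~\cite{Sun} the black hole cools quasi-statically together with its bath. Accordingly, let $\beta_t$ increase linearly from $\beta_i<\beta_c$ to $\beta_f>\beta_c$ in $t_c$ steps.

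\begin{theorem}\label{thm:cool}
Let every step be scrambling, let $t_c\ge\Lambda^{55}$, and suppose that $N^{-1}\log t_c\to x\in[0,\infty]$. Start in a typical microstate at $\beta_i$. When the bath reaches a given $\beta\in(\beta_i,\beta_f]$,
\begin{equation}
\frac{S(R)}N\longrightarrow
\begin{cases}
s(e_+),&\text{if }\beta<\beta_c\ \text{ or }\ \Delta_+(\beta)>x,\\
s(e_-),&\text{if }\beta>\beta_c\ \text{ and }\ \Delta_+(\beta)<x .
\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:state} applies with $t_r=t_0$, so we need only the limit of $P_t$. Divide the time from $t_0$ to $t$ into $O(N)$ segments, each of length of order $t_c/N$, on which $\beta$ varies by at most $1/N$.

Consider the first case. At the start of a segment the state is within $\Lambda^{-3}$ of $P\gamma_++(1-P)\gamma_-$. Apply Lemma~\ref{lem:survive} to $\gamma_+$. By the monotonicity of $\Delta_\pm$, one of its two bounds is exponentially small, uniformly over the segments. Each segment therefore increases $1-P$ by $O(\Lambda^{-3})$, and $1-P_t=O(N\Lambda^{-3})\to0$.

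In the second case, some step of the last segment has $J\le CN^2/t_c$. There $\Delta=\Delta_+<x$, so by Eq.~\eqref{eq:global} the state is exponentially close to $\gamma$. During the rest of the segment $\gamma$ evolves into a state bounded by $C\gamma$, as in the proof of Lemma~\ref{lem:survive}. Since $\pi_+$ is exponentially small, $P_t\to0$.
\end{proof}

Plotted against temperature, the Page curve can therefore develop a step as $N\to\infty$. For the BTZ black hole, Eq.~\eqref{eq:btz} places it at
\begin{equation}\label{eq:drop}
T_{\rm drop}=T_{HP}\,\min\Bigl\{1,\ \frac{6\log t_c}{\pi c}\Bigr\}.
\end{equation}
The drop at $T_{HP}$ found in Ref.~\cite{Sun} is recovered precisely when $\log t_c\ge\pi c/6-o(c)$. For subexponential $t_c$ the curve follows $S_{BH}(T)$ through $T_{HP}$ with no feature at order $c$.

Theorem~\ref{thm:cool} requires slow cooling. The next statement holds at any cooling rate and without scrambling.

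\begin{proposition}\label{prop:fast}
Start in a random microstate at $\beta_i$, and let $e_i=e_+(\beta_i)$. Let $\beta_t\in[\beta_i,\beta_f]$ be nondecreasing, and let the steps be any energy-conserving unitaries. If $e_1<e_i$ and $\phi_{\beta_f}(e_1)>\phi_{\beta_f}(e_i)$, then for some $\alpha>0$ the mean probability that $n\le Ne_1$ at time $t$ is at most $te^{-\alpha N}$.
\end{proposition}

\begin{proof}
Put $e_2=e_i+\eta$. After each step discard the part of the mean state outside $Ne_1<n\le Ne_2$. Initially the state is bounded by $L'e^{-\beta_i(H-Ne_2)}$, where $\log L'=-N[s(e_i)+\beta_i\eta]+o(N)$. A step preserves a bound of this form at its own temperature. Raising $\beta$ also preserves it, because $H\le Ne_2$ on the retained levels.

The weight discarded in one step lies within $w$ of the two ends. It is therefore at most $e^{o(N)}$ times
\[
e^{-N[\phi_{\beta_i}(e_2)-\phi_{\beta_i}(e_i)]}+e^{-N[\phi_{\beta_f}(e_1)-\phi_{\beta_f}(e_i)-(\beta_f-\beta_i)\eta]}.
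\]
Both brackets are positive for small $\eta>0$. The probability in question is at most the total discarded weight.
\end{proof}

For BTZ with $e_1=e_*$, the condition reads $T_f>T_i/2$. A black hole of initial mass below $4M_{HP}=1/2G_N$ thus survives cooling to $T_{HP}$, and somewhat beyond, for an exponentially long time under any dynamics of the model. Reference~\cite{Sun} places the transition before the Page time for masses below a value $M_c$, which tends to $M_{HP}$ for slow evaporation. In that limit all such masses are covered.

\subsection*{Other black holes}

The proofs use only the two-well form of $\phi_\beta$. For Schwarzschild-AdS$_4$, $M=r(1+r^2/l^2)/2G_N$ and $S_{BH}=\pi r^2/G_N$. The function $M/T-S_{BH}$ is a cubic in the horizon radius $r$, stationary at the small and large radii $r_s$ and $r_l$. For $\sqrt3/2\pi l<T<T_{HP}=1/\pi l$ we obtain
\begin{equation}
\log\tau\simeq\frac{(r_l-r_s)^3}{4G_Nl^2T}=\frac{2l}{27G_NT}\bigl(4\pi^2l^2T^2-3\bigr)^{3/2}.
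\end{equation}
A drop at $T_{HP}$ needs $\log t_c\ge2\pi l^2/27G_N$ at leading order.

The theorems also cover small/large transitions at fixed charge or angular momentum, with a bath that exchanges only energy. In that case $S_-$ is the entropy of the small black hole. By Theorem~\ref{thm:cool}, a drop at the equilibrium coexistence temperature, which is the transition point used in Refs.~\cite{Lin,Das}, requires exponentially slow cooling. For subexponential $t_c$ the large black hole persists on every compact temperature interval on which both wells exist.

\section{The first law of entanglement at the transition}

Following Ref.~\cite{Sun}, and by analogy with the first law of entanglement~\cite{Bhattacharya}, define $T_{\rm ent}=\delta E/\delta S(R)$, where $E$ is the mean energy of $B$. By Theorem~\ref{thm:state},
\begin{equation}
E=P_tE_++(1-P_t)E_-+O(\Lambda^{-2}).
\end{equation}
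Compare this with Eq.~\eqref{eq:main} at fixed bath temperature $T$. Between any two times after $t_0$ at which $P_t$ differs by an amount of order one,
\begin{equation}
T_{\rm ent}=\frac{E_+-E_-}{S_+-S_-}+O(1/N).
\end{equation}
The entanglement temperature is thus constant during the transition and independent of the dynamics. For BTZ, in ordinary units, $E_+-E_-=(1+y^2)/8G_N$ and $S_+-S_-=\pi ly/2G_N$ at leading order. Hence
\begin{equation}
T_{\rm ent}=\frac{T^2+T_{HP}^2}{2T}\ \ge\ T_{HP},
\end{equation}
with equality only at $T=T_{HP}$. This replaces the value zero obtained from the instantaneous approximation.

\section{Conclusion}

We have derived the Page curve through a first-order transition for every scrambling, energy-conserving dynamics of a black hole with a two-well free energy. After a subexponential time the black hole remembers only its phase, and the radiation entropy is given by Eq.~\eqref{eq:main}. At fixed temperature the phase relaxes by a single exponential whose lifetime is set, to leading exponential order, by the barrier. Under slow cooling the position of the drop is set by the logarithm of the cooling time. In this sense the effect of a first-order transition is universal, as conjectured in Ref.~\cite{Sun}. The transition is not, however, a second route for information: it removes the entanglement between the black hole and the bath long after the information has left.

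These are theorems about the model of Sec.~II, which we have not derived from the gravitational path integral. The model has a bath without memory and bounded energy exchange per step. The explicit barriers use the Bekenstein-Hawking entropy between the two phases. Additional states there, such as strings or localized black holes, would change $s$ and hence the lifetime, although the theorems apply whenever two wells remain. For rapid cooling we have proved only the survival bound of Proposition~\ref{prop:fast}. The full curve in that regime and the prefactor of $\tau$ remain to be computed.

\end{document}
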